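\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Os}{O^{*}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\NN}{\mathbb{N}}

\title{Covering of multigraphs in single-exponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
A graph $G$ \emph{covers} a graph $H$ if it has a locally bijective homomorphism to $H$. Deciding this is NP-complete for many fixed targets. When $H$ is part of the input, no general bound better than the $2^{O(n\log|V(H)|)}$ of exhaustive search seems to have been known, where $n=|V(G)|$.

We decide whether $G$ covers an arbitrary connected graph $H$ in time $4^n$, up to a polynomial factor. Both graphs may have multiple edges and loops, the vertices of $G$ may come with lists, and $H$ may have up to $|V(H)|$ semi-edges at each vertex. The same method finds locally surjective homomorphisms (role assignments), and equitable partitions with a prescribed quotient matrix, in time $2^{O(n)}$. Finally we prove a dichotomy for list vertex partitioning problems given by symmetric degree constraints, with an unbounded number of parts. If the available sets of degrees are pairwise disjoint, the problem is solvable in time $2^{O(n)}$ and polynomial space. Otherwise it expresses \textsc{Subgraph Isomorphism} with a linear number of vertices.
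\end{abstract}

\section{Introduction}\label{sec:intro}

\noindent\emph{Graphs.}
We use the model of Bok, Fiala, Jedli\v{c}kov\'a, Kratochv\'{\i}l and Rz\k{a}\.zewski~\cite{BFJKR}. Graphs are finite and undirected. Besides ordinary edges they may have loops and \emph{semi-edges}, which have a single end, and edges of each kind may be repeated. A \emph{simple} graph has only ordinary edges, none of them repeated. Throughout, $G$ has $n$ vertices, $H$ has $h$ vertices, and $\Os$ hides factors polynomial in the size of the input.

\smallskip
\noindent\emph{Covers and role assignments.}
A homomorphism $f$ between simple graphs sends the neighborhood of every vertex $v$ into the neighborhood of $f(v)$. It is \emph{locally injective}, \emph{locally surjective} or \emph{locally bijective} if all these restrictions have the respective property. Locally bijective homomorphisms are the \emph{covering projections} of topological graph theory, and they describe which networks look alike to anonymous processors~\cite{Angluin}. Locally surjective ones are the \emph{role assignments} of social network analysis~\cite{EB}. Locally injective ones model frequency assignment. All three are surveyed in~\cite{FK}.

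\smallskip
\noindent\emph{Computational complexity.}
Bodlaender~\cite{Bodlaender} studied the covering problem with both graphs in the input. It contains graph isomorphism as the case $n=h$. Abello, Fellows and Stillwell~\cite{AFS} asked for which fixed targets it is polynomial, and most later work pursued this question. In particular, Bok et al.~\cite{BFJKR} proved the list version NP-complete for a broad class of regular multigraphs and classified all cubic targets. Recently Klav\'{\i}k, Klav\'{\i}kov\'a and Kratochv\'{\i}l~\cite{KKK} obtained a P versus NP-complete dichotomy for all connected targets without semi-edges. For role assignments a dichotomy is due to Fiala and Paulusma~\cite{FP}. These theorems leave open how much time the hard cases need, and whether they get ever harder as $H$ grows.

\smallskip
\noindent\emph{Exact algorithms.}
Exhaustive search examines $h^n$ vertex mappings. Graph coloring, however, can be solved in time $\Os(2^n)$ for any number of colors~\cite{BHK}, and much effort has gone into finding such \emph{single-exponential} algorithms for other homomorphism problems. For unconstrained homomorphisms they are known when $H$ has bounded treewidth~\cite{FHK} or clique-width~\cite{Wahlstrom}, or excludes a topological minor~\cite{Carbonnel}. For locally injective ones they are known when $H$ has bounded degree~\cite{HKKKL} or its complement has bounded bandwidth~\cite{Rzazewski}. In each case the base of the exponential depends on the parameter. Rz\k{a}\.zewski~\cite{Rzazewski} pointed out the lack of comparable results in the locally bijective and locally surjective cases, and we know of no general bound better than $2^{O(n\log h)}$ for either.

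Cygan et al.~\cite{Cygan} showed that time $2^{o(n\log n)}$ for homomorphisms, for locally injective homomorphisms, or for \textsc{Subgraph Isomorphism} would contradict the Exponential Time Hypothesis. Recent preprints claim to refute that hypothesis (see the accounts in~\cite{Gaspers,Molter}). No result of this paper assumes the hypothesis or its negation.

\smallskip
\noindent\emph{Our results.}
We show that covers and role assignments have single-exponential algorithms whose base does not depend on the target. All algorithms are deterministic. In all theorems each vertex $v$ of $G$ may come with a list $L_v$ of permitted images, and only mappings respecting the lists are considered.

\begin{theorem}\label{thm:cover}
Given a graph $G$ and a connected graph $H$ with at most $s$ semi-edges at each vertex, one can decide whether $G$ covers $H$, and count the vertex mappings of the covering projections, in time $\Os(4^n+2^{(1+s/h)n})$. The time is thus $\Os(4^n)$ whenever $s\le h$, and in particular for all connected targets without semi-edges.
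\end{theorem}

\begin{theorem}\label{thm:role}
Given a graph $G$ and a connected graph $H$, one can count the locally surjective homomorphisms from $G$ to $H$ in time $\Os(28^n)$.
\end{theorem}

These two algorithms use exponential space. With a larger base, polynomial space suffices for role assignments, for covers of targets without semi-edges, and for the following problem. An \emph{equitable partition} with \emph{quotient matrix} $B$ is a partition of $V(G)$ into nonempty sets $F_1,\dots,F_h$ such that every vertex of $F_a$ sends exactly $B(a,b)$ edges to $F_b$.

\begin{theorem}\label{thm:equitable}
Given a graph $G$ and a matrix $B$, one can count the equitable partitions of $G$ with quotient matrix $B$ in time $\Os(2^{10n})$ and polynomial space.
\end{theorem}

Our last theorem locates the boundary of the method within the vertex partitioning problems of Telle and Proskurowski~\cite{TP}. Let $\cD$ be a family of subsets of $\NN=\{0,1,2,\dots\}$. An instance of \textsc{List-$\cD$-Partition} is a graph $G$ with lists and a symmetric $h\times h$ matrix $D$ with entries in $\cD$. We look for a partition into nonempty sets $F_1,\dots,F_h$ in which the number of edges from any vertex of $F_a$ to $F_b$ lies in $D(a,b)$. For $\cD=\{\{0\},\rho\}$ with $\rho$ equal to $\NN$, $\{0,1\}$, $\NN\setminus\{0\}$ or $\{1\}$, we obtain the vertex-surjective homomorphisms that are unconstrained, locally injective, locally surjective or locally bijective, respectively.

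\begin{theorem}\label{thm:dichotomy}
Let $\cD$ be a finite family of polynomial-time decidable subsets of~$\NN$.
\begin{enumerate}[label=(\alph*)]
\item If the members of $\cD$ are pairwise disjoint, then the solutions of \textsc{List-$\cD$-Partition} can be counted in time $\Os(2^{10n})$ and polynomial space, for arbitrary input graphs.
\item Otherwise \textsc{Subgraph Isomorphism} for graphs with at most $N$ vertices reduces in polynomial time to \textsc{List-$\cD$-Partition} for simple graphs with $O(N)$ vertices.
\end{enumerate}
\end{theorem}

The algorithms rest on one observation. Once the preimage of a target vertex $a$ is known, every other vertex of $G$ can tell how its own image is joined to $a$. Guessing a preimage therefore splits both graphs into corresponding classes. We search the target depth-first, always entering the smaller of two classes that have just been separated. A guessed preimage is forgotten as soon as it separates nothing that remains. We prove that the information retained at any moment takes only $2^{O(n)}$ values.

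The closest earlier work that we know is Goldberg's combinatorial $2^{O(n)}$ isomorphism test~\cite{Goldberg}, which alternates individualization of vertices, refinement, and splitting into independent pieces. Kiefer and Neuen~\cite{KN} analyze related search trees. In our setting whole preimages are individualized, their sizes may differ, and the pieces of $H$ do not determine pieces of $G$. Charging to the smaller half is Hopcroft's idea~\cite{Hopcroft}, and trading a table for a balanced recursion follows Gurevich and Shelah~\cite{GS}.

Section~\ref{sec:prelim} fixes the definitions and introduces an abstract problem common to all our applications. Section~\ref{sec:systems} solves this problem. Theorems~\ref{thm:cover}--\ref{thm:equitable} are derived in Section~\ref{sec:covers} and Theorem~\ref{thm:dichotomy} in Section~\ref{sec:dichotomy}. Section~\ref{sec:concl} discusses the limitations of the results.

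\section{Preliminaries}\label{sec:prelim}

Graphs are nonempty and are given by listing their edges. We write $[q]=\{1,\dots,q\}$. For distinct vertices $u,v$, let $m_G(u,v)$ be the number of edges joining them. Let $m_G(v,v)$ be the number of semi-edges at $v$ plus twice the number of loops at $v$. The number of edges that $v$ sends to a set $F$ is
\[
d(v,F)=\sum_{u\in F}m_G(v,u).
\]
The induced subgraph $G[F]$ keeps the loops and semi-edges at the vertices of $F$. For a mapping $f$ defined on vertices, $F_a=f^{-1}(a)$ is the \emph{fiber} over $a$.

\begin{definition}\label{def:cover}
A \emph{covering projection} from $G$ to a connected graph $H$ maps vertices to vertices and edges to edges, preserves incidence, and has these properties:
\begin{itemize}
\item the edges over an ordinary edge with ends $a,b$ form a perfect matching between $F_a$ and $F_b$;
\item the edges over a loop at $a$ form vertex-disjoint cycles, possibly of length one or two, that contain all of $F_a$;
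\item the edges over a semi-edge at $a$ are ordinary edges and semi-edges, and each vertex of $F_a$ meets exactly one of them.
\end{itemize}
A mapping $f\colon V(G)\to V(H)$ is a \emph{locally surjective homomorphism} if, for all $v\in V(G)$ and $a\in V(H)$, we have $d(v,F_a)>0$ exactly when $m_H(a,f(v))>0$.
\end{definition}

The next two lemmas dispose of the edge mappings. The use of the factorization theorems of K\"onig and Petersen for this purpose is standard~\cite{KPT,BFHJK}.

\begin{lemma}\label{lem:vertexmap}
Let $H$ be connected. A mapping $f\colon V(G)\to V(H)$ extends to a covering projection if and only if, for every $a\in V(H)$,
\begin{enumerate}[label=(\roman*)]
\item $d(v,F_a)=m_H(a,f(v))$ for all $v\notin F_a$, and
\item $G[F_a]$ covers $H[\{a\}]$.
\end{enumerate}
In that case all fibers have size $n/h$.
\end{lemma}

\begin{proof}
Both conditions are necessary by Definition~\ref{def:cover}. By (i), the edges between distinct fibers $F_a$ and $F_b$ form an $m_H(a,b)$-regular bipartite graph. Hence fibers over adjacent vertices have equal sizes, and by connectivity all fibers do. By K\"onig's theorem this bipartite graph splits into $m_H(a,b)$ perfect matchings, which we map to the edges joining $a$ and $b$. The edges inside the fibers are mapped by~(ii). \qed
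\end{proof}

\begin{lemma}\label{lem:onevertex}
Whether a graph with $k$ vertices covers the one-vertex graph with $s$ semi-edges and $\ell$ loops can be decided in time $\Os(2^{sk})$.
\end{lemma}

\begin{proof}
The graph must be $(s+2\ell)$-regular. It must also have a partial edge-coloring with $s$ colors in which all semi-edges are colored, no loop is colored, and every vertex meets every color exactly once. These conditions suffice: the uncolored edges form a $2\ell$-regular graph without semi-edges, which splits into $\ell$ two-factors by Petersen's theorem. To find the coloring, process the edges one at a time and maintain the family of all sets of (vertex, color) pairs that the processed edges can use without a conflict. There are at most $2^{sk}$ such sets. \qed
\end{proof}

We now define the abstract problem. For a function $\mu$ and a set $C$ we write $\mu(C)=\sum_{a\in C}\mu(a)$.

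\begin{definition}\label{def:system}
A \emph{signature system} consists of
\begin{itemize}
\item a set $V$ of $n$ vertices and a set $A$ of $h$ targets;
\item positive integers $\mu(a)$, $a\in A$, with $\mu(A)=n$;
\item a family $\cF_a$ of $\mu(a)$-element subsets of $V$ for each $a\in A$;
\item a symbol $M(a,b)=M(b,a)$ for any two distinct targets $a,b$;
\item a symbol $\varphi(F,v)$ for each nonempty $F\subseteq V$ and each $v\in V\setminus F$.
\end{itemize}
A \emph{solution} is a mapping $f\colon V\to A$ such that, for every $a\in A$,
\begin{enumerate}[label=(S\arabic*),leftmargin=3em]
\item $F_a\in\cF_a$, and
\item $\varphi(F_a,v)=M(a,f(v))$ for all $v\notin F_a$.
\end{enumerate}
Given a linear order of $A$, a \emph{forward solution} is defined in the same way, except that (S2) is required only when $a$ precedes $f(v)$. The system is \emph{one-sided} if, for every linear order, every forward solution is a solution.
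\end{definition}

Symbols are strings of polynomial length. We assume that $\varphi$ and membership in $\cF_a$ can be evaluated in polynomial time, possibly by looking into a precomputed table. The system with $V=A=\emptyset$ has one solution.

Let $\eta(x)=-x\log_2x-(1-x)\log_2(1-x)$ be the binary entropy function. It increases on $[0,1/2]$, and it satisfies
\begin{equation}\label{eq:entropy}
\binom{N}{K}\le 2^{N\eta(K/N)}\qquad\text{and}\qquad \eta(x)\le x\log_2(\mathrm{e}/x).
\end{equation}

\section{Complexity of signature systems}\label{sec:systems}

Subsection~\ref{sub:sweeps} describes the search through the targets, which uses only $M$ and $\mu$. Subsection~\ref{sub:traces} contains the key estimate: at each moment of the search, all solutions together leave only exponentially many different traces. The other two subsections turn this estimate into algorithms. We assume $A\ne\emptyset$.

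\subsection{Sweeps}\label{sub:sweeps}

A \emph{configuration} $(S,R,U)$ is a partition of $A$ into a set $S$ of settled targets, a stack $R=(r_1,\dots,r_t)$, and a set $U$ of unvisited targets. Any of them may be empty. For $0\le j\le t$, the \emph{$j$-classes} are obtained by partitioning $A\setminus\{r_1,\dots,r_j\}$ according to the value of
\[
x\mapsto\bigl(M(r_1,x),\dots,M(r_j,x)\bigr).
\]
Thus $A$ is the only $0$-class, and for $i\le j$ each $j$-class lies within one $i$-class. Classes may contain settled targets. A class is \emph{live} if it meets $U$. For $t\ge1$, a \emph{split pair} consists of two distinct live $t$-classes lying in the same $(t-1)$-class.

\begin{definition}\label{def:sweep}
A \emph{sweep} starts with $S$ and $R$ empty and $U=A$. It repeats the following step until $S=A$.
\begin{itemize}
\item If $t=0$, let $C=A$. If $t\ge1$ and there is a split pair, choose one and let $C$ be one of its two classes. In both cases choose a target in $C\cap U$, remove it from $U$, and \emph{push} it onto the stack as $r_{t+1}$.
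\item If $t\ge1$ and there is no split pair, \emph{pop} $r_t$ from the stack and add it to $S$.
\end{itemize}
\end{definition}

Every target is pushed once and popped once, so a sweep has $2h$ steps. For a target $r_j$ on the current stack, let $C_j$ be the class from which it was chosen, and let $U_j$ be the set $U$ just before it was pushed. If $j\ge2$, let $C'_j$ be the other class of the split pair. The targets $r_1,\dots,r_{j-1}$ have stayed on the stack since that push, so $C_j$ is the $(j-1)$-class of $r_j$. Since $U$ only shrinks,
\[
U_1\supseteq U_2\supseteq\dots\supseteq U_t\qquad\text{and}\qquad U_j\supseteq\{r_j,\dots,r_t\}\cup U.
\]

\begin{lemma}\label{lem:sweep}
Every configuration of a sweep has the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $x,y\in U$ lie in the same $t$-class, then $M(a,x)=M(a,y)$ for all $a\in S\cup R$.
\item If $1\le j<l\le t$, then $C_l\cup C'_l$ is either disjoint from $C_j$ or contained in $C_j\setminus\{r_j\}$.
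\end{enumerate}
\end{lemma}

\begin{proof}
Property (a) holds at the start. A push preserves it, because the new classes refine the old ones and take the pushed target into account. Before a pop there is no split pair. So two elements of $U$ in the same $(t-1)$-class are in the same $t$-class, and therefore agree on $S\cup R$. The pop does not change the set $S\cup R$, so (a) is preserved.

For (b), the set $C_l\cup C'_l$ lies within one $(l-2)$-class, and hence within one $(j-1)$-class. That class is either $C_j$ or disjoint from it. Moreover $C_l$ and $C'_l$ are $(l-1)$-classes, so they avoid $r_j$. \qed
\end{proof}

\subsection{Traces}\label{sub:traces}

A \emph{candidate} for a configuration is an ordered partition $(V_S,E_1,\dots,E_t,X)$ of $V$ into sets of sizes $\mu(S),\mu(r_1),\dots,\mu(r_t),\mu(U)$. The \emph{trace} of a solution $f$ is the candidate
\[
\bigl(f^{-1}(S),\,F_{r_1},\dots,F_{r_t},\,f^{-1}(U)\bigr).
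\]
The stack may have linear height, so there may be $n^{\Omega(n)}$ candidates. Few of them can be traces.

\begin{proposition}\label{prop:traces}
Let $c=4$ if $\mu$ is constant, and $c=14$ otherwise. One can compute in polynomial time a sweep with the following property. For each of its configurations, a set of at most $c^n$ candidates containing the traces of all solutions can be listed without repetition in time $\Os(c^n)$ and polynomial space.
\end{proposition}

\begin{proof}
The two cases resolve the choices in Definition~\ref{def:sweep} differently.

\smallskip
\noindent\emph{Case 1: $\mu$ is arbitrary.}
From a split pair we take the class with fewer elements of $U$, and we always push an element of $C\cap U$ with the least value of $\mu$. Ties are broken arbitrarily. Fix a configuration and put $B_j=C_j\cap U_j$. We claim that
\begin{equation}\label{eq:seven}
\prod_{j=1}^t\binom{\mu(B_j)}{\mu(r_j)}\le 7^n.
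\end{equation}

Suppose that $j<l$ and that $B_j$ meets $B_l$. By Lemma~\ref{lem:sweep}(b), the disjoint sets $B_l$ and $C'_l\cap U_l$ both lie in $B_j\setminus\{r_j\}$. The second is at least as large as the first, so $|B_j|\ge2|B_l|+1$. Hence, for a fixed target $a$, the sets $B_j$ that contain $a$ and are not singletons have sizes, in increasing order, at least $2,5,11,23,47,95,191,\dots$

A singleton $B_j$ contributes the factor $1$ to~\eqref{eq:seven}. For the other sets, our choice of $r_j$ gives $\mu(r_j)/\mu(B_j)\le1/|B_j|\le1/2$. By~\eqref{eq:entropy}, the binary logarithm of the product is at most
\[
\sum_{j:\,|B_j|\ge2}\mu(B_j)\,\eta\Bigl(\frac1{|B_j|}\Bigr)
=\sum_{a\in A}\mu(a)\sum_{j:\,a\in B_j,\ |B_j|\ge2}\eta\Bigl(\frac1{|B_j|}\Bigr).
\]
The values of $\eta$ at $\frac12,\frac15,\frac1{11},\frac1{23},\frac1{47}$ are at most $1$, $0.722$, $0.440$, $0.259$, $0.149$. The remaining terms of an inner sum add up to at most
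\[
\sum_{i\ge0}\frac{\log_2(95\mathrm{e})+i}{95\cdot2^i}=\frac{2\log_2(95\mathrm{e})+2}{95}<0.190.
\]
So every inner sum is less than $2.76<\log_27$, and~\eqref{eq:seven} follows.

To list the candidates, first choose $V_S$ of size $\mu(S)$, in at most $2^n$ ways, and put $W=V\setminus V_S$. Then for $j=1,\dots,t$ compute
\begin{equation}\label{eq:Y}
Y_j=\Bigl\{v\in W\setminus\bigcup_{i<j}E_i:\ \varphi(E_i,v)=M(r_i,r_j)\text{ for all }i<j\Bigr\}.
\end{equation}
Abandon the branch if $|Y_j|>\mu(B_j)$. Otherwise branch over all subsets $E_j\subseteq Y_j$ of size $\mu(r_j)$. At the end let $X$ be the rest of $W$. By~\eqref{eq:seven}, each level of this search tree has at most $14^n$ nodes.

Suppose that the choices before step $j$ agree with a solution $f$. By (S2) we have $F_{r_j}\subseteq Y_j$, and every $v\in Y_j$ has $f(v)\in C_j$. Such a vertex also has $f(v)\in\{r_j,\dots,r_t\}\cup U\subseteq U_j$. Thus $Y_j\subseteq f^{-1}(B_j)$ and the branch is not abandoned. By induction, the trace of $f$ is listed.

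\smallskip
\noindent\emph{Case 2: $\mu(a)=k$ for all $a$.}
From a split pair we now take the class with fewer elements, counting the settled ones too, and we push any element of $C\cap U$. Fix a configuration. If $t=0$, there are at most $2^n$ candidates in total, so let $t\ge1$.

Let $\cP_j$ be the partition of $A$ according to membership in the sets $C_1,\{r_1\},\allowbreak\dots,\allowbreak C_j,\{r_j\}$. Put $\gamma(1)=1$ and $\gamma(x)=4(x-1)$ for $x\ge2$. We claim that
\begin{equation}\label{eq:four}
\prod_{j=1}^t\gamma(|C_j|)\cdot\prod_{P\in\cP_t,\ |P|\ge2}2^{|P|}\ \le\ 4^h.
\end{equation}

Let $\pi(1)=4$ and $\pi(x)=2x$ for $x\ge2$, and let $\Phi_j=\prod_{P\in\cP_j}\pi(|P|)$. Since $C_1=A$, we have $\Phi_1\ge\gamma(|C_1|)$. Let $j\ge2$. By Lemma~\ref{lem:sweep}(b), the set $C_j\cup C'_j$ lies in a single part $P$ of $\cP_{j-1}$. The partition $\cP_j$ arises by replacing $P$ with $P\setminus C_j$, $\{r_j\}$ and, if it is nonempty, $C_j\setminus\{r_j\}$. From $|C'_j|\ge|C_j|$ we get $|P\setminus C_j|\ge|P|/2$, and so $\pi(|P\setminus C_j|)\ge\pi(|P|)/2$. Therefore $\Phi_j/\Phi_{j-1}\ge2$ if $|C_j|=1$, and otherwise
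\[
\Phi_j/\Phi_{j-1}\ \ge\ \tfrac12\cdot4\cdot2(|C_j|-1)=\gamma(|C_j|).
\]
So the first product in~\eqref{eq:four} is at most $\Phi_t$. Now~\eqref{eq:four} follows from $\pi(1)=4$ and from $\pi(x)2^x\le4^x$ for $x\ge2$.

This time we choose the sets $E_j$ first. For $j=1,\dots,t$ define $Y_j$ by~\eqref{eq:Y} with $W=V$. Abandon the branch unless $|Y_j|=k|C_j|$, and branch over all $k$-element subsets $E_j\subseteq Y_j$. There are at most $\gamma(|C_j|)^k$ of them, because for $x\ge2$ the bound~\eqref{eq:entropy} gives
\[
\binom{kx}{k}^{1/k}\le\frac{x^x}{(x-1)^{x-1}}=(x-1)\Bigl(1+\frac1{x-1}\Bigr)^x\le4(x-1).
\]
Next, for $P\in\cP_t$, let $V_P$ consist of the vertices whose pattern of membership in $Y_1,E_1,\dots,Y_t,E_t$ equals the pattern of the elements of $P$ in $C_1,\{r_1\},\dots,C_t,\{r_t\}$. Abandon the branch unless $|V_P|=k|P|$ for all $P$. The sets $V_P$ then partition $V$, and $V_{\{r_j\}}=E_j$.

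Finally we choose $X$. For a singleton part $P=\{a\}$, include all of $V_P$ if $a\in U$ and none of it otherwise. For every other part, branch over all subsets of $V_P$. Keep the outcome if $|X|=k|U|$, and let $V_S$ consist of the remaining vertices. By~\eqref{eq:four}, each level of the search tree has at most $(4^h)^k=4^n$ nodes.

If the choices agree with a solution $f$, then (S2) gives $Y_j=f^{-1}(C_j)$ for all $j$, and hence $V_P=f^{-1}(P)$ for all $P$. So the trace of $f$ is listed.

\smallskip
In both cases different leaves give different candidates, and a depth-first traversal of the search tree needs polynomial space. \qed
\end{proof}

\subsection{The one-sided case}\label{sub:onesided}

\begin{proposition}\label{prop:onesided}
The solutions of a one-sided signature system can be counted in time $\Os(14^n)$, and in time $\Os(4^n)$ if $\mu$ is constant.
\end{proposition}

\begin{proof}
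Take the sweep and the constant $c$ of Proposition~\ref{prop:traces}. Let $a_1,\dots,a_h$ be the order in which the targets are pushed. We define a layered directed graph. A \emph{state} of level $i$ is a pair $(X,\lambda)$, where $X\subseteq V$ and $\lambda$ assigns a sequence of $i$ symbols to each vertex of $X$. There is an arc from $(X',\lambda')$ at level $i-1$ to $(X,\lambda)$ at level $i$ if
\begin{itemize}
\item $X\subseteq X'$ and the set $F=X'\setminus X$ belongs to $\cF_{a_i}$,
\item $\lambda'(v)=(M(a_1,a_i),\dots,M(a_{i-1},a_i))$ for all $v\in F$, and
\item $\lambda(v)$ is $\lambda'(v)$ followed by $\varphi(F,v)$, for all $v\in X$.
\end{itemize}
A \emph{full path} leads from the state with $X=V$ at level $0$ to the state with $X=\emptyset$ at level $h$. Reading off the sets $F$ gives a bijection between full paths and forward solutions for our order. Since the system is one-sided, these are exactly the solutions. The path of a solution $f$ visits at level $i$ the state
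\[
X_i=f^{-1}(\{a_{i+1},\dots,a_h\}),\qquad
\lambda_i(v)=\bigl(M(a_1,f(v)),\dots,M(a_i,f(v))\bigr).
\]

We show that the $i$-th arc of this path can be computed from the trace of $f$ in the configuration reached by pushing $a_i$. In this configuration $r_t=a_i$ and $S\cup R=\{a_1,\dots,a_i\}$. So the trace contains $X_i$ and $F_{a_i}$. For $v\in X_i$, the symbols $\varphi(F_{r_1},v),\dots,\varphi(F_{r_t},v)$ identify the $t$-class of $f(v)$. If $u$ is any element of $U$ in that class, then Lemma~\ref{lem:sweep}(a) gives
\[
\lambda_i(v)=\bigl(M(a_1,u),\dots,M(a_i,u)\bigr).
\]
This determines the head of the arc. The head and the set $F_{a_i}$ determine its tail.

For every $i$, apply this computation to each candidate listed by Proposition~\ref{prop:traces}. Discard the candidate if the computation fails or does not produce an arc. Remove duplicate arcs by sorting. We obtain a subgraph with at most $hc^n$ arcs that contains every full path. Its full paths are counted level by level. \qed
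\end{proof}

\subsection{The general case}\label{sub:general}

Without one-sidedness we must also verify (S2) for an unvisited target $a$ and a vertex $v$ whose image is settled. For this we guess one more fiber in each live class and use the symmetry of $M$.

\begin{proposition}\label{prop:general}
The solutions of any signature system can be counted in time $\Os(392^n)$ and polynomial space.
\end{proposition}

\begin{proof}
In the sweep of Proposition~\ref{prop:traces}, take the first configuration $(S,R,U)$ with $\mu(U)\le n/2$. It results from a push, which does not change $S$, and before that push $\mu(U)$ exceeded $n/2$. Hence $\mu(S)<n/2$.

Let $T\subseteq U$ contain exactly one element of each live $t$-class. For $a\in U$, let $\bar a$ be the element of $T$ in the class of $a$. Put $Z=R\cup T$ and $U'=U\setminus T$.

Go through the listed candidates $(V_S,E_1,\dots,E_t,X)$ and set $F_{r_j}=E_j$. For $v\in X$, let $\bar v$ be the element of $T$ with $M(r_j,\bar v)=\varphi(E_j,v)$ for all $j$. There is at most one such element, and we discard the candidate if there is none. Then branch over all subsets $X_0\subseteq X$ and set
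\[
F_z=\{v\in X_0:\bar v=z\}\quad(z\in T),\qquad V'=X\setminus X_0.
\]
Call $(V_S,(F_z)_{z\in Z},V')$ a \emph{guess}. A mapping \emph{agrees} with the guess if it sends $V_S$ into $S$, each $F_z$ to $z$, and $V'$ into $U'$. There are at most $14^n2^{n/2}$ guesses, all distinct. Every solution $f$ agrees with exactly one of them, namely the one given by its trace and by $X_0=f^{-1}(T)$. We discard a guess if (S1) fails for some $z\in Z$, or if (S2) fails between two of the fibers $F_z$.

Fix a remaining guess. For $a\in S\cup U'$, let $\cF'_a$ consist of the sets $F\in\cF_a$ such that
\begin{enumerate}[label=(\roman*)]
\item $F\subseteq V_S$ if $a\in S$, and $F\subseteq V'$ if $a\in U'$;
\item for each $z\in Z$, we have $\varphi(F_z,v)=M(z,a)$ for all $v\in F$, and $\varphi(F,v)=M(a,z)$ for all $v\in F_z$;
\item if $a\in S$, then $\varphi(F,v)=M(a,\bar v)$ for all $v\in V'$;
\item if $a\in U'$, then $\varphi(F,v)=\varphi(F_{\bar a},v)$ for all $v\in V_S$.
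\end{enumerate}
With the restrictions of $\mu$, $M$ and $\varphi$, these families define one signature system on $(V_S,S)$ and another on $(V',U')$. We claim that a mapping $f$ agreeing with the guess is a solution if and only if its two restrictions solve these two systems.

Condition (ii), applied to the fibers of $f$, expresses precisely those instances of (S2) that involve exactly one target from $Z$. Both sides of the claim require it, as well as (S1), so assume that they hold. Let $a\in S$ and $v\in V'$. By (ii), the targets $f(v)$ and $\bar v$ lie in the same $t$-class, and so $M(a,f(v))=M(a,\bar v)$ by Lemma~\ref{lem:sweep}(a). Hence (iii) is equivalent to (S2) for such pairs $a,v$. Now let $a\in U'$ and $v\in V_S$. By symmetry, Lemma~\ref{lem:sweep}(a) and (ii),
\[
M(a,f(v))=M(f(v),a)=M(f(v),\bar a)=M(\bar a,f(v))=\varphi(F_{\bar a},v).
\]
Hence (iv) is equivalent to (S2) for these pairs. All other instances of (S2) were checked with the guess or belong to one of the two smaller systems. This proves the claim.

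We count the solutions of both smaller systems recursively, multiply the counts, and sum over the guesses. Both systems have at most $n/2$ vertices, so the recursion has depth at most $\log_2n+1$. A membership test in $\cF'_a$ takes one test in $\cF_a$ and polynomially many evaluations of $\varphi$, so the tests remain polynomial at every depth. The space is therefore polynomial. The two calls per guess contribute a factor $O(n)$ overall, and the time is
\[
\Os\bigl((14\sqrt2)^{\,n+n/2+n/4+\cdots}\bigr)=\Os(392^n).
\]
\qed
\end{proof}

\section{Covers, roles and equitable partitions}\label{sec:covers}

Covers and role assignments translate directly into signature systems. In both cases one extra condition on individual fibers makes the system one-sided. A set $F$ is \emph{permitted} for a target $a$ if $a\in L_v$ for all $v\in F$.

\begin{proof}[of Theorem~\ref{thm:cover}]
By Lemma~\ref{lem:vertexmap} we may assume that $k=n/h$ is an integer. Put $V=V(G)$, $A=V(H)$, $\mu\equiv k$, $M=m_H$ and $\varphi(F,v)=d(v,F)$. Let $\cF_a$ consist of the $k$-element sets $F$ permitted for $a$ such that $G[F]$ covers $H[\{a\}]$ and
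\begin{equation}\label{eq:squares}
\sum_{v\notin F}d(v,F)^2=k\sum_{b\ne a}m_H(a,b)^2.
\end{equation}
By Lemma~\ref{lem:onevertex}, all these families can be tabulated in time $\Os(2^n2^{sk})$. The fibers of a covering projection satisfy~\eqref{eq:squares}. So by Lemma~\ref{lem:vertexmap}, the solutions are exactly the vertex mappings to be counted.

Consider a forward solution for some order, and let $a\ne b$. Counting from the later of the two fibers, we see that exactly $k\,m_H(a,b)$ edges join $F_a$ and $F_b$. Thus $\sum_{v\in F_b}d(v,F_a)=k\,m_H(a,b)$, whichever of $a,b$ comes first. For every $a$, this and~\eqref{eq:squares} give
\[
\sum_{b\ne a}\sum_{v\in F_b}\bigl(d(v,F_a)-m_H(a,b)\bigr)^2
=\sum_{v\notin F_a}d(v,F_a)^2-k\sum_{b\ne a}m_H(a,b)^2=0.
\]
Hence (S2) holds in full, and the system is one-sided. Proposition~\ref{prop:onesided} counts its solutions in time $\Os(4^n)$. \qed
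\end{proof}

In the remaining applications the sizes of the fibers are not known in advance. We try all functions $\mu$ with positive integer values and sum $n$, and add up the counts. There are $\binom{n-1}{h-1}<2^n$ such functions, and none if $h>n$.

\begin{proof}[of Theorem~\ref{thm:role}]
The image of a locally surjective homomorphism is closed under taking neighbors. Since $H$ is connected, all fibers are nonempty. Fix their sizes $\mu$. Put $M(a,b)=\min\{1,m_H(a,b)\}$ and $\varphi(F,v)=\min\{1,d(v,F)\}$. Let $\cF_a$ consist of the $\mu(a)$-element sets $F$ permitted for $a$ such that
\begin{itemize}
\item every $v\in F$ has $d(v,F)>0$ exactly when $m_H(a,a)>0$, and
\item exactly $\sum_{b\ne a}M(a,b)\mu(b)$ vertices outside $F$ have a neighbor in $F$.
\end{itemize}
The solutions are the locally surjective homomorphisms with fiber sizes $\mu$.

Consider a forward solution. If $M(a,b)=0$, then no vertex of the later fiber has a neighbor in the earlier one, so no edge joins $F_a$ and $F_b$. All neighbors of $F_a$ outside $F_a$ therefore lie in the union of the fibers $F_b$ with $M(a,b)=1$. By the second condition they fill this union, which gives (S2). So the system is one-sided, and Proposition~\ref{prop:onesided} gives the total time $\Os(2^n\cdot14^n)$. \qed
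\end{proof}

We may apply Proposition~\ref{prop:general} to the same systems. If $H$ has no semi-edges, then the test of Lemma~\ref{lem:onevertex} is polynomial and no table is needed. This gives the following.

\begin{corollary}\label{cor:space}
The problem of Theorem~\ref{thm:role}, and the problem of Theorem~\ref{thm:cover} for targets without semi-edges, can be solved in time $\Os(2^{10n})$ and polynomial space.~\qed
\end{corollary}

\begin{proof}[of Theorem~\ref{thm:equitable}]
Counting the edges between two parts shows that only sizes with $\mu(a)B(a,b)=\mu(b)B(b,a)$ for all $a,b$ can occur. For such $\mu$, the numbers $M(a,b)=B(b,a)/\mu(a)$ are symmetric in $a$ and $b$. Put $\varphi(F,v)=d(v,F)/|F|$, with all fractions in lowest terms. Let $\cF_a$ consist of the $\mu(a)$-element sets $F$ permitted for $a$ in which $d(v,F)=B(a,a)$ for all $v\in F$. Condition (S2) now says that $d(v,F_a)=B(f(v),a)$ for $v\notin F_a$. So the solutions are the required partitions with sizes $\mu$. Apply Proposition~\ref{prop:general} and note that $2\cdot392<2^{10}$. \qed
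\end{proof}

\section{Dichotomy for vertex partitioning problems}\label{sec:dichotomy}

For the second half of Theorem~\ref{thm:dichotomy} we use a form of \textsc{Subgraph Isomorphism} in which injectivity is automatic.

\begin{lemma}\label{lem:bijective}
Given simple graphs $P_0,Q_0$ with at most $N$ vertices, one can construct in polynomial time simple graphs $P,Q$ with $|V(P)|=|V(Q)|\le2N$ and lists $L_x\subseteq V(Q)$, $x\in V(P)$, with these properties. Every list homomorphism from $P$ to $Q$ is bijective, and one exists if and only if $P_0$ is isomorphic to a subgraph of~$Q_0$.
\end{lemma}

\begin{proof}
If $P_0$ has more vertices than $Q_0$, output one-vertex graphs and an empty list. Otherwise pad $P_0$ with isolated vertices to the order of $Q_0$. In each of the two graphs, attach a new neighbor $x'$ to every vertex $x$ and make the new vertices a clique. The lists send old vertices to old ones and new vertices to new ones. A list homomorphism is bijective on the clique, and it maps $x$ to the only old neighbor of the image of $x'$. So it is bijective and embeds $P_0$ in $Q_0$. Conversely, an embedding $g$ extends by $g(x')=g(x)'$. \qed
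\end{proof}

\begin{proof}[of Theorem~\ref{thm:dichotomy}]
For (a), fix the sizes $\mu$ and put $M=D$. Let $\varphi(F,v)$ be the member of $\cD$ containing $d(v,F)$, or a dummy symbol if there is none. This is well defined by disjointness. Let $\cF_a$ consist of the $\mu(a)$-element sets $F$ permitted for $a$ in which $d(v,F)\in D(a,a)$ for all $v\in F$. Proposition~\ref{prop:general}, applied for each $\mu$, gives the result.

For (b), let $\alpha\ne\beta$ be intersecting members of $\cD$. Choose $c\in\alpha\cap\beta$ and $e$ in the symmetric difference of $\alpha$ and $\beta$ so that $q=|c-e|$ is as small as possible. We may assume that $e\in\alpha\setminus\beta$. Put $j=\min\{c,e\}$, so that $\{c,e\}=\{j,j+q\}$. By the minimality of $q$,
\begin{equation}\label{eq:gap}
j+i\notin\alpha\qquad\text{for }0<i<q.
\end{equation}
The construction depends on which of two cases occurs.

\smallskip
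\noindent\emph{Case A: some $u\in\NN$ satisfies $u\notin\beta$ and $u+q\in\beta$.} Fix such a number $u$.

\smallskip
\noindent\emph{Case B: there is no such $u$.} Then $c<e$, since otherwise $u=e$ would do. So $j=c\in\beta$ and $j+q\notin\beta$. By induction, $j+iq\notin\beta$ for all $i\ge1$.

\smallskip
Fix a constant $\ell\ge\max\{c,1\}$ such that $j+1$ divides $\ell+1$. In Case~A we also require $\ell\ge u+q$.

\smallskip
\noindent\emph{The construction.}
Take $P$, $Q$ and the lists from Lemma~\ref{lem:bijective}. For each $x\in V(P)$ create a new element $x^*$ with the list $L_{x^*}=\{x^*\}$. Let $I$ consist of $V(P)$ and the new elements, and let $A_0$ consist of $V(Q)$ and the new elements. Define a graph $\Gamma$ on $I$. Each $x^*$ is adjacent only to $x$. On $V(P)$, the graph $\Gamma$ is $P$ if $c<e$, and the complement of $P$ if $e<c$. Writing $\Gamma(x,y)\in\{0,1\}$ for adjacency, we have for distinct $x,y\in V(P)$
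\begin{equation}\label{eq:code}
j+q\,\Gamma(x,y)=\begin{cases}e&\text{if }xy\in E(P),\\ c&\text{otherwise.}\end{cases}
\end{equation}

For each $x\in I$, the graph $G$ has a \emph{group} $X_x=\{(x,i,0):i\in[q]\}$ of vertices with the list $L_x$. For each $a\in A_0$ it has \emph{anchors} $(a,i,p)$, where $i\in[q]$ and $p\in[\ell]$, with the list $\{a\}$. The last two coordinates of a vertex are its \emph{position}. Fix a linear order of $A_0$. The edges are as follows.
\begin{enumerate}
\item Join all of $X_x$ to all of $X_y$ whenever $\Gamma(x,y)=1$.
\item Join $(x,i,0)$ to $(a,i,p)$ for all $x$, $a$, $i$ and all $p\in[j]$.
\item Join distinct anchors $(a,i,p)$ and $(a,i,p')$ if $\lfloor p/(j+1)\rfloor=\lfloor p'/(j+1)\rfloor$.
\item For $a<b$, join the anchors $(a,i,p)$ and $(b,i,p')$ if $p'-p$ is congruent to one of $0,\dots,c-1$ modulo $\ell$, except when $p=p'\le j$.
\end{enumerate}

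In Case~B the set of targets is $A_0$. In Case~A we add one more target $z$, and a set $V_z$ of $q(\ell+1)$ vertices with the list $\{z\}$, inducing disjoint cliques of size $j+1$. Take a simple $(u+q)$-regular bipartite graph between $V_z$ and the $q(\ell+1)$ positions, labeled so that some $z_0\in V_z$ is adjacent to all $q$ positions $(i,0)$. In $G$, join each $w\in V_z$ to all vertices whose position is adjacent to $w$.

Put $D(a,b)=\beta$ if $a,b$ are distinct nonadjacent vertices of $Q$. In Case~A, also put $D(a,b)=\beta$ if exactly one of $a,b$ is $z$. In Case~B, also put $D(a,a)=\beta$ for all $a$. All other entries are $\alpha$. The matrix is symmetric, and $G$ is a simple graph with $O(N)$ vertices.

\smallskip
\noindent\emph{From a homomorphism to a partition.}
Let $g$ be a list homomorphism from $P$ to $Q$. With $g(x^*)=x^*$ it becomes a bijection from $I$ to $A_0$. Send $X_x$ to $g(x)$, and every other vertex to the only target in its list. Each fiber over $A_0$ then has exactly one vertex in each position. We check the degrees.
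\begin{itemize}
\item Every vertex has $j$ neighbors in its own fiber, by rules 2 and 3 and the definition of $V_z$. We have $j\in\alpha$, and in Case~B also $j\in\beta$.
\item Every anchor has $c\in\alpha\cap\beta$ neighbors in each other fiber over $A_0$. Indeed, for $p\le j$ the one edge excepted in rule 4 is replaced by an edge from rule~2.
\item For $y\ne x$, a vertex of $X_x$ has $j+q\,\Gamma(x,y)\in\{c,e\}\subseteq\alpha$ neighbors in the fiber over $g(y)$. If $D(g(x),g(y))=\beta$, then $x,y$ are nonadjacent vertices of $P$, and this number is $c\in\beta$ by~\eqref{eq:code}.
\item In Case~A, the bipartite graph between $V_z$ and any other fiber is regular of degree $u+q\in\beta$.
\end{itemize}
So the partition is a solution.

\smallskip
\noindent\emph{From a partition to a homomorphism.}
Take any solution, with fibers $F_a$. Let $x\in V(P)$ and $a\in V(Q)$. A vertex of $X_{x^*}$ lies in the fiber over $x^*$ and has $j+|X_x\cap F_a|$ neighbors in $F_a$. Since $D(x^*,a)=\alpha$, condition~\eqref{eq:gap} forces $|X_x\cap F_a|\in\{0,q\}$. So the whole group $X_x$ is sent to one target $g(x)\in L_x$. Let $xy\in E(P)$. We show that $g(x)g(y)\in E(Q)$.

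In Case~A, the vertex $z_0$ has $u+q\,|g^{-1}(a)|$ neighbors in $F_a$ for each $a\in V(Q)$. This number lies in $\beta$ while $u$ does not. Hence $g$ is onto $V(Q)$, and so it is a bijection. By~\eqref{eq:code}, a vertex of $X_x$ has $e\notin\beta$ neighbors in $F_{g(y)}$. Thus $D(g(x),g(y))\ne\beta$, and the distinct vertices $g(x),g(y)$ are adjacent.

In Case~B we have $\Gamma(x,y)=1$. So a vertex of $X_x$ has $j+iq$ neighbors in $F_{g(y)}$ for some $i\ge1$, and this number is not in $\beta$. Again $D(g(x),g(y))\ne\beta$. In Case~B this means that $g(x)$ and $g(y)$ are distinct and adjacent.

In both cases $g$ is a list homomorphism from $P$ to $Q$, so the reduction is correct by Lemma~\ref{lem:bijective}. \qed
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Theorem~\ref{thm:cover} falls short of the full generality of~\cite{BFJKR} in two ways. First, it allows lists on vertices but not on edges. Edge lists already express \textsc{Subgraph Isomorphism} when $G=H=K_n$: draw the pattern in $G$ and the host in $H$, allow the edges of the pattern to use only edges of the host, and leave all other lists full.

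Second, the bound deteriorates when a vertex of $H$ has many more than $h$ semi-edges. In the proof, semi-edges matter only in the tests whether $G[F]$ covers $H[\{a\}]$, and there are at most $h2^n$ such tests. Consequently, covering has a single-exponential algorithm for all connected targets if and only if it has one for one-vertex targets. That special case includes deciding whether a $d$-regular graph is $d$-edge-colorable with $d$ in the input, which we do not address.

We do not expect the bases $4$ and $28$ to be optimal. For $G=H=K_n$, counting the covering projections that respect vertex lists is the same as computing the permanent of an $n\times n$ zero-one matrix. It is therefore natural to ask whether covers of arbitrary connected targets without semi-edges can be decided, and their vertex mappings counted, in time $\Os(2^n)$.

\end{document}
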